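\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbf K}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\id}{{\rm id}}
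\newcommand{\op}{{\rm op}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title[Transfinite limits and projective objects]{Transfinite limits and the existence of projective objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Grothendieck topos or a Grothendieck abelian category has enough
projectives if and only if limits of transfinite towers of epimorphisms are
epimorphisms. More generally we prove a converse of the small object argument: in a
locally presentable category the right classes of cofibrantly generated weak
factorization systems are exactly the accessible classes which are stable under
pullback and under limits of towers. As applications we obtain a dual of Smith's
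recognition theorem for model categories and a characterization of the $\infty$-topoi
which are locally of finite homotopy dimension.
\end{abstract}

\subjclass{18F10, 18C35, 18E10, 18N40}
\maketitle

\section{Introduction}

\noindent
Building on the pro-\'etale topology of B.\ Bhatt and P.\ Scholze \cite{BS}, M.\ Kerz
\cite{Ke} enlarges the topos of a coherent site in order to improve the exactness of
its limits. His aim is a \emph{transfinite} topos. This means that for every ordinal
$\lambda$ and every inverse system $(F_i)_{i\le\lambda}$ such that
\begin{itemize}
\item $F_{i+1}\to F_i$ is an epimorphism for all $i<\lambda$, and
\item $F_\mu=\lim_{i<\mu}F_i$ for all limit ordinals $\mu\le\lambda$,
\end{itemize}
the morphism $F_\lambda\to F_0$ is an epimorphism. The case $\lambda=\omega$ is the
repleteness of \cite{BS}. The condition for $\lambda$ below a fixed cardinal goes back
to Makkai's infinitary regular categories \cite{Ma}.

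Kerz reaches this aim by producing enough weakly contractible, i.e.\ projective,
objects, which he views as a substitute for algebraic closures. A topos with enough
such objects is transfinite by a simple induction \cite[Prop.\ 3.4]{Ke}. In this paper
we show that the exactness property by itself forces these objects to exist, and that
this is an instance of a general fact about lifting properties.

\medskip

Our first main theorem, Theorem~\ref{thm1}, says that \emph{a locally presentable
regular category is transfinite if and only if it has enough weakly contractible
objects}. It applies to all Grothendieck topoi, with no assumption of coherence or of
enough points. It also applies to Grothendieck abelian categories, where it
characterizes the existence of a projective generator by an exactness axiom.

Our second main theorem, Theorem~\ref{thm2}, replaces the epimorphisms by an arbitrary
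class $\sR$ of morphisms in a locally $\kappa$-presentable category, with $\kappa$
uncountable. It says that \emph{$\sR$ is defined by the right lifting property with
respect to a set of morphisms between $\kappa$-presentable objects if and only if
$\sR$ is stable under pullbacks, limits of towers, $\kappa$-filtered colimits and
$\kappa$-pure subobjects}. So the evident closure properties of the right class in
Quillen's small object argument already imply that a left class and factorizations
exist.

\smallskip

The closest earlier results known to us are the following. Roos \cite{Ro} showed that
in a Grothendieck category with exact products the limit of a countable sequence of
epimorphisms is an epimorphism, and that such a category need not have any nonzero
projective object. For quotients of module categories attached to an idempotent ideal,
Martini, Parra, Saor\'in and Virili give a criterion for the existence of a projective
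generator in terms of trace ideals, see the account in \cite{Ka}. For classes of
\emph{objects}, injectivity and orthogonality were characterized by closure properties
in \cite[Ch.\ 4]{AR}, \cite{RAB} and \cite{HR}. Theorem~\ref{thm2} is the counterpart
for weak factorization systems, and our use of purity follows these works. Criteria for
a given \emph{left} class to be generated by a set are found in \cite{LRV} and
\cite{CKR}.

The difficulty on the right is that the small object argument cannot be dualized. In
\cite{BS}, \cite{Ke} and \cite{St} one passes to pro-objects, where a cover of a limit
comes from an earlier stage, so that iterating a universal cover converges. In a
locally presentable category only subterminal objects are cosmall \cite{GPR}, and the
existence of factorizations determined by a set of right hand morphisms is sensitive to
the axioms of set theory \cite{ES}, \cite{CR}.

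\medskip

Our proof does not make the iteration converge. We construct an accessible functor $T$
with a natural morphism $TX\to X$ whose sections witness projectivity, and we iterate it
along a very long ordinal $\lambda$. A morphism from a small object to $T^\lambda X$ is
approximated by small objects $V(s)$, one for each finite set $s\subset\lambda$. By the
Erd\H{o}s--Rado theorem we can pass to a system in which $V(s)$ depends only on the
cardinality of $s$. On the colimit $Q$ of this system, adjoining a new least element to
$s$ defines a section of $TQ\to Q$. The extraction of the homogeneous system is
Morley's method \cite{Mo}, which is used for accessible categories in \cite{MP}. The new
point is the passage to the colimit.

\medskip

In Section~\ref{sec.model} we deduce a dual of Smith's theorem, which produces a
combinatorial model structure from its fibrations, and a characterization of the
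cotorsion pairs generated by a set. In Section~\ref{sec.infty} we extend the
description of right classes to presentable $\infty$-categories. We also show that an
$\infty$-topos is locally of finite homotopy dimension if and only if it is
hypercomplete and, for some $n$, limits of towers of $n$-connective morphisms are
effective epimorphisms. Section~\ref{sec.card} shows that neither the unbounded length
of the towers nor the uncountability of $\kappa$ can be dispensed with.

\subsection*{Notation}
We work in ZFC and use no large cardinals. The letter $\kappa$ denotes an infinite
regular cardinal. A topos is a Grothendieck topos. Classes of objects and of morphisms
are closed under isomorphism. We write $\K^\to$ for the category of arrows of $\K$, and
$h=(h_0,h_1)$ for the components of a morphism in $\K^\to$ on the source and on the
target. For a class $I$ of morphisms, $I^\square$ is the class of morphisms with the
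right lifting property with respect to $I$. The initial object is $\emptyset$.

\section{Preliminaries on presentability and towers}\label{sec.pre}

\noindent
This section fixes terminology and recalls standard facts from \cite{AR}.

\subsection*{Locally presentable categories}
Let $\K$ be locally $\kappa$-presentable. Fix a small full subcategory $\K_\kappa$ of
$\kappa$-presentable objects which meets every isomorphism class of such objects. A
$\kappa$-small colimit of $\kappa$-presentable objects is $\kappa$-presentable. For
each $X$ the category $\K_\kappa/X$ is $\kappa$-filtered and
\begin{equation}\label{eq.can}
X=\colim_{(U\to X)\in\K_\kappa/X}U .
\end{equation}
By means of \eqref{eq.can}, functors from $\K_\kappa$ to a cocomplete category extend to
functors on $\K$ which preserve $\kappa$-filtered colimits, and natural transformations
extend as well. The category $\K^\to$ is locally $\kappa$-presentable, and we take
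$(\K^\to)_\kappa=(\K_\kappa)^\to$.

A morphism $j:Y\to P$ is \emph{$\kappa$-pure} if for all $u:A\to B$ in $\K_\kappa$ and
all $y:A\to Y$ such that $jy$ factors through $u$, the morphism $y$ itself factors
through $u$. We then call $Y$ a $\kappa$-pure subobject of $P$.

A class $\sR$ of morphisms is \emph{accessible} if the full subcategory of $\K^\to$
which it spans is accessible and accessibly embedded. By \cite[Cor.\ 2.36]{AR} this holds
if and only if $\sR$ is closed in $\K^\to$ under $\kappa$-filtered colimits and
$\kappa$-pure subobjects for some, and then for all sufficiently large, $\kappa$.

By the small object argument, the right classes of the cofibrantly generated weak
factorization systems on $\K$ are the classes $I^\square$ with $I$ a set.

\subsection*{Towers}
A \emph{tower} of length $\lambda$ is an inverse system $(F_i)_{i\le\lambda}$ such that
$F_\mu\to\lim_{i<\mu}F_i$ is an isomorphism for every limit ordinal $\mu\le\lambda$. It
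is a tower \emph{in} $\sR$ if $F_{i+1}\to F_i$ belongs to $\sR$ for all $i<\lambda$. As
in \cite{Ke} we call $F_\lambda\to F_0$ its \emph{transfinite composition}.

\begin{lem}\label{lem.prod}
The product in $\K/B$ of a family $(Y_a\to B)_{a<\lambda}$ is the transfinite
composition of a tower of pullbacks of the morphisms $Y_a\to B$.
\end{lem}

\begin{proof}
Let $F_i$ be the product over $B$ of the $Y_a$ with $a<i$.
\end{proof}

\section{Transfinite classes and categories}\label{sec.trans}

\noindent
Throughout this section $\K$ is locally $\kappa$-presentable.

\begin{defn}
A class $\sR$ of morphisms of $\K$ is \emph{transfinite} if it is stable under pullback
and contains the transfinite composition of every tower in $\sR$.
\end{defn}

Towers of length $0$ and $2$ show that a transfinite class contains the isomorphisms and
is closed under composition.

\begin{prop}\label{prop.easy}
For any class $I$ the class $I^\square$ is transfinite. If $I$ consists of morphisms
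between $\kappa$-presentable objects, then $I^\square$ is closed in $\K^\to$ under
$\kappa$-filtered colimits and $\kappa$-pure subobjects.
\end{prop}

\begin{proof}
Stability under pullback is clear. In a tower one constructs compatible lifts by
induction, using the universal property at limit ordinals. For the second assertion note
that $g$ has the right lifting property with respect to $u:A\to B$ if and only if every
morphism $u\to g$ in $\K^\to$ factors through $(u,\id_B):u\to\id_B$. When $u$ and
$\id_B$ are $\kappa$-presentable, this condition passes to $\kappa$-filtered colimits
and to $\kappa$-pure subobjects.
\end{proof}

Now assume that $\K$ is regular. Its regular epimorphisms are then stable under pullback
and coincide with the strong epimorphisms. In particular they are closed under colimits
in $\K^\to$, and if $gf$ is a regular epimorphism, so is $g$. In a topos and in an
abelian category all epimorphisms are regular.

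\begin{defn}
The regular category $\K$ is \emph{transfinite} if its regular epimorphisms form a
transfinite class. It is \emph{$\alpha$-transfinite}, for an infinite cardinal $\alpha$,
if the condition on towers holds in length at most $\alpha$. An object $Q$ is
\emph{weakly contractible} if every regular epimorphism onto $Q$ splits. We say that
$\K$ has \emph{enough} weakly contractible objects if every object is a regular quotient
of one.
\end{defn}

For topoi these are the notions of \cite[Sec.\ 3]{Ke}. An object $Q$ is weakly
contractible if and only if $\emptyset\to Q$ has the left lifting property with respect
to all regular epimorphisms, i.e.\ $Q$ is projective. Hence coproducts of weakly
contractible objects are weakly contractible. If there are enough of them, the regular
epimorphisms are exactly the morphisms with the right lifting property with respect to
these $\emptyset\to Q$. So Proposition~\ref{prop.easy} gives the following known fact,
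compare \cite[Prop.\ 3.4]{Ke}.

\begin{cor}\label{cor.easy}
If $\K$ has enough weakly contractible objects, it is transfinite.
\end{cor}

\section{Main theorems}\label{sec.main}

\noindent
Our main theorems are the converses of Corollary~\ref{cor.easy} and
Proposition~\ref{prop.easy}. In both of them $\kappa$ is an \emph{uncountable} regular
cardinal. Every locally presentable category is locally $\kappa$-presentable for such a
$\kappa$.

\begin{thm}\label{thm1}
A locally $\kappa$-presentable regular category is transfinite if and only if it has
enough weakly contractible objects. In this case every object is a regular quotient of a
coproduct of $\kappa$-presentable weakly contractible objects.
\end{thm}

\begin{cor}
A topos is transfinite if and only if it has enough weakly contractible objects. A
Grothendieck abelian category has a projective generator if and only if the transfinite
composition of every tower of epimorphisms is an epimorphism.
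\end{cor}

\begin{thm}\label{thm2}
For a class $\sR$ of morphisms in a locally $\kappa$-presentable category $\K$ the
following are equivalent.
\begin{itemize}
\item[(i)] $\sR=I^\square$ for a set $I$ of morphisms between $\kappa$-presentable
objects.
\item[(ii)] $\sR$ is transfinite and is closed in $\K^\to$ under $\kappa$-filtered
colimits and $\kappa$-pure subobjects.
\end{itemize}
\end{thm}

Letting $\kappa$ grow we obtain:

\begin{cor}\label{cor.acc}
A class of morphisms in a locally presentable category is the right class of a
cofibrantly generated weak factorization system if and only if it is accessible and
transfinite.
\end{cor}

The proofs occupy the next two sections. Section~\ref{sec.coll} contains the
combinatorial part, a statement about the iterates of an arbitrary accessible functor
over the identity. In Section~\ref{sec.weak} we apply it to a functor which solves
lifting problems.

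\section{Collapsing a long tower}\label{sec.coll}

\noindent
Let $\kappa$ be uncountable and let $\K$ be locally $\kappa$-presentable. Let
$T:\K\to\K$ be a functor which preserves $\kappa$-filtered colimits and let
$\varepsilon:T\to\id$ be a natural transformation. For an object $X$ define a tower by
\[
T^0X=X,\qquad T^{i+1}X=T(T^iX)\xrightarrow{\ \varepsilon_{T^iX}\ }T^iX,\qquad
T^\mu X=\lim_{i<\mu}T^iX
\]
for limit ordinals $\mu$. Choose an infinite cardinal $\chi$ which bounds the
cardinalities of the set of all morphisms of $\K_\kappa$ and of the sets $\Mor(V,X)$ and
$\Mor(V,TW)$ for $V,W$ in $\K_\kappa$. Set $\lambda=\beth_{\chi^+}$.

\begin{prop}\label{prop.coll}
Let $u:U\to T^\lambda X$ be a morphism with $U$ $\kappa$-presentable. Then the composite
$U\to T^\lambda X\to X$ factors through a $\kappa$-presentable object $Q$ such that
$\varepsilon_Q:TQ\to Q$ has a section.
\end{prop}

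We can assume that $U$ is in $\K_\kappa$. Write $P_i=T^iX$, and write
$p_{j,i}:P_j\to P_i$ for the transition morphisms. Below $r,s,t$ are finite subsets of
$\lambda$. Let $m(s)$ be the least element of $s$, with $m(\emptyset)=\lambda$. For
$i<m(s)$ we abbreviate $\{i\}\cup s$ to $is$. Note that $p_{m(s),i+1}$ is then a
morphism from $P_{m(s)}$ to $TP_i$.

\subsection*{Small approximations}

\begin{lem}\label{lem.approx}
There is a functor $V$ from the poset of finite subsets of $\lambda$ to $\K_\kappa$,
with transition morphisms $v_{t,s}:V(t)\to V(s)$, and there are morphisms
\[
a_s:V(s)\to P_{m(s)},\qquad \sigma_{i,s}:V(s)\to TV(is)\quad (i<m(s)),
\]
such that $V(\emptyset)=U$, $a_\emptyset=u$ and, for all $t\subset s$ and $i<m(s)$,
\begin{align}
a_s\,v_{t,s}&=p_{m(t),m(s)}\,a_t, \label{eq.1}\\
T(a_{is})\,\sigma_{i,s}&=p_{m(s),i+1}\,a_s, \label{eq.2}\\
\varepsilon_{V(is)}\,\sigma_{i,s}&=v_{s,is}, \label{eq.3}\\
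\sigma_{i,s}\,v_{t,s}&=T(v_{it,is})\,\sigma_{i,t}. \label{eq.4}
\end{align}
\end{lem}

\begin{proof}
We use induction on the cardinality of a nonempty set $r=is$. Assume that all data
involving only proper subsets of $r$ are given. We have to construct $V(r)$, $a_r$, the
$v_{t,r}$ and $\sigma_{i,s}$.

The finite colimit $L=\colim_{t\subsetneq r}V(t)$ is $\kappa$-presentable. By
\eqref{eq.1} the morphisms $p_{m(t),i}\,a_t$ induce a morphism $L\to P_i$. Its
factorizations
\[
L\to W\xrightarrow{w}P_i,\qquad W\in\K_\kappa,
\]
form a $\kappa$-filtered category over which $P_i=\colim W$, and hence
$TP_i=\colim TW$. Write $v_t:V(t)\to W$ for the components of $L\to W$, so that
$wv_t=p_{m(t),i}\,a_t$. Since $V(s)$ is $\kappa$-presentable, for some $W$ there is a
morphism $\sigma:V(s)\to TW$ with $T(w)\sigma=p_{m(s),i+1}\,a_s$. We have
\[
w\,\varepsilon_W\sigma=\varepsilon_{P_i}T(w)\sigma=p_{m(s),i}\,a_s=w\,v_s .
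\]
For $t\subsetneq s$ the set $it$ is a proper subset of $r$ and $wv_{it}=a_{it}$. So
\eqref{eq.1} and \eqref{eq.2} give
\[
T(w)\,\sigma\,v_{t,s}=p_{m(t),i+1}\,a_t=T(a_{it})\,\sigma_{i,t}
=T(w)\,T(v_{it})\,\sigma_{i,t}.
\]
Thus the finitely many equations $\varepsilon_W\sigma=v_s$ and
$\sigma v_{t,s}=T(v_{it})\sigma_{i,t}$ become true in the $\kappa$-filtered colimits
$P_i$ and $TP_i$. They are equations between morphisms with $\kappa$-presentable
sources, so they hold after replacing $W$ by a later term. Now put $V(r)=W$, $a_r=w$,
$v_{t,r}=v_t$ and $\sigma_{i,s}=\sigma$.
\end{proof}

\subsection*{Homogeneous sets}

The next lemma is the combinatorial core of Morley's omitting types theorem \cite{Mo}.
We include the short proof. It uses the Erd\H{o}s--Rado theorem \cite{ER}: if $\mu$ is
infinite and the $(n+1)$-element subsets of a set of cardinality $\beth_n(\mu)^+$ are
coloured with at most $\mu$ colours, then there is a subset of cardinality $\mu^+$ on
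which the colouring is constant.

\begin{lem}\label{lem.morley}
Let $c$ be a colouring of the finite subsets of $\lambda=\beth_{\chi^+}$ with at most
$\chi$ colours. There are sets $s_n\subset\lambda$ with $|s_n|=n$, for $n\ge0$, such
that $c(t)=c(s_{|t|})$ whenever $t\subset s_n$.
\end{lem}

\begin{proof}
We choose colours $c_0,c_1,\ldots$ with the following property for each $n$: for every
cardinal $\mu<\lambda$ there is a set $H\subset\lambda$ of cardinality at least $\mu$
such that $c(t)=c_{|t|}$ for all $t\subset H$ with $|t|\le n$. Start with
$c_0=c(\emptyset)$. Suppose $c_0,\ldots,c_n$ are chosen. For $\chi\le\xi<\chi^+$ we have
$\beth_n(\beth_\xi)^+<\lambda$, so there is a set $H$ as above of this cardinality. By
the Erd\H{o}s--Rado theorem it has a subset of cardinality $\beth_\xi^+$ whose
$(n+1)$-element subsets all have one colour $c^\xi$. There are at most $\chi$ colours, so
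some colour $c_{n+1}$ equals $c^\xi$ for unboundedly many $\xi<\chi^+$. This completes
the induction. Finally let $s_n$ be an $n$-element subset of an infinite set $H$ for
$c_0,\ldots,c_n$.
\end{proof}

\subsection*{The collapse}

\begin{proof}[Proof of Proposition~\ref{prop.coll}]
Take the data of Lemma~\ref{lem.approx} and put
\[
b_t=p_{m(t),0}\,a_t:V(t)\to X .
\]
By \eqref{eq.1} we have $b_sv_{t,s}=b_t$. Define the colour of $s$ to be the finite
family consisting of all
\[
V(t),\quad b_t\quad(t\subset s),\qquad v_{t',t}\quad(t'\subset t\subset s),\qquad
\sigma_{i,t}\quad(it\subset s),
\]
reindexed by the order isomorphism of $s$ with $\{0,\ldots,|s|-1\}$. The morphisms $a_t$
are not recorded. There are at most $\chi$ colours. Choose sets $s_n$ as in
Lemma~\ref{lem.morley}.

Let $\D$ be the category of finite ordinals $n\ge0$ and strictly increasing maps. Put
$\overline V(n)=V(s_n)$ and $\overline b_n=b_{s_n}$. A map $\phi:k\to n$ in $\D$
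corresponds to a $k$-element subset $t\subset s_n$. As $t$ has the colour of $s_k$, we
have equalities $V(t)=\overline V(k)$ and $b_t=\overline b_k$. Put
$\overline V(\phi)=v_{t,s_n}$. If $\psi:l\to k$ is a second map and $\phi\psi$
corresponds to $t'\subset t$, then $v_{t',t}=\overline V(\psi)$, again because $t$ has
the colour of $s_k$. So $\overline V:\D\to\K_\kappa$ is a functor and the
$\overline b_n$ form a cocone on it.

Let $n\mapsto 1+n$ be the endofunctor of $\D$ which adjoins a new least element, and let
$d_n:n\to1+n$ be the map which omits this element. Write $s_{n+1}=is$. Since $s$ has the
colour of $s_n$, we can put
\[
\overline\sigma_n=\sigma_{i,s}:\overline V(n)\to T\overline V(1+n).
\]
Then, for every $\phi:k\to n$,
\begin{equation}\label{eq.bar}
\varepsilon\,\overline\sigma_n=\overline V(d_n),\qquad
\overline\sigma_n\,\overline V(\phi)=T\overline V(1+\phi)\,\overline\sigma_k .
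\end{equation}
The first equation is \eqref{eq.3}. For the second let $t\subset s$ correspond to
$\phi$. Then $\overline V(\phi)=v_{t,s}$ and $\overline V(1+\phi)=v_{it,is}$. Moreover
$\overline\sigma_k=\sigma_{i,t}$, because $it$ has the colour of $s_{k+1}$. So the second
equation is \eqref{eq.4}.

Now let
\[
Q=\colim_{\D}\overline V,\qquad \iota_n:\overline V(n)\to Q .
\]
The category $\D$ is countable and $\kappa$ is uncountable, so $Q$ is
$\kappa$-presentable. The $\overline b_n$ induce a morphism $Q\to X$, whose composite
with $\iota_0:U\to Q$ is $b_\emptyset=p_{\lambda,0}\,u$. By the second equation in
\eqref{eq.bar}
\[
T(\iota_{1+n})\,\overline\sigma_n\,\overline V(\phi)
=T\bigl(\iota_{1+n}\overline V(1+\phi)\bigr)\,\overline\sigma_k
=T(\iota_{1+k})\,\overline\sigma_k .
\]
So there is a morphism $\sigma:Q\to TQ$ with
$\sigma\iota_n=T(\iota_{1+n})\overline\sigma_n$ for all $n$. By the first equation in
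\eqref{eq.bar}
\[
\varepsilon_Q\,\sigma\,\iota_n=\iota_{1+n}\,\varepsilon\,\overline\sigma_n
=\iota_{1+n}\overline V(d_n)=\iota_n .
\]
Hence $\varepsilon_Q\sigma=\id_Q$.
\end{proof}

\section{Weakly contractible objects and factorizations}\label{sec.weak}

\subsection*{A functor which solves lifting problems}
Let $\kappa$ be uncountable and let $\K$ be locally $\kappa$-presentable. Let $\sR$ be
any class of morphisms of $\K$. Denote by $I$ the set of all morphisms of $\K_\kappa$
which have the left lifting property with respect to $\sR$. Denote by $\sR^+$ the class
of $\kappa$-filtered colimits in $\K^\to$ of morphisms $N\to B$ which are products in
$\K/B$ of pullbacks of morphisms in $\sR$. By Lemma~\ref{lem.prod},
\begin{equation}\label{eq.plus}
\sR^+\subset\sR\quad\text{if $\sR$ is transfinite and closed under $\kappa$-filtered
colimits.}
\end{equation}

\begin{prop}\label{prop.fact}
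Every morphism $g:Y\to X$ has a factorization $Y\xrightarrow{j}P\xrightarrow{p}X$ such
that
\begin{itemize}
\item[(i)] $p$ is the transfinite composition of a tower in $\sR^+$, and
\item[(ii)] for every morphism $u\to j$ in $\K^\to$ with $u$ $\kappa$-presentable, the
composite with $(\id_Y,p):j\to g$ factors through an element of $I$.
\end{itemize}
\end{prop}

\begin{proof}
For each morphism of $\K_\kappa$ which is not in $I$ choose a morphism in $\sR$ against
which it fails to lift. This gives a set $S\subset\sR$ such that a morphism of
$\K_\kappa$ lies in $I$ as soon as it has the left lifting property with respect to $S$.

For $f:A\to B$ in $\K_\kappa$ let $\Sigma(f)$ be the set of lifting problems for $f$,
i.e.\ of pairs $(s,x)$ with $s:Y_s\to X_s$ in $S$ and $x:f\to s$ in $\K^\to$. Let
$N(f)\to B$ be the product in $\K/B$ of the pullbacks $x_1^*(s)$ for
$(s,x)\in\Sigma(f)$. So a morphism $Z\to N(f)$ is a family $(b,(y_{s,x}))$ with
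\[
b:Z\to B,\qquad y_{s,x}:Z\to Y_s,\qquad s\,y_{s,x}=x_1b .
\]
The family $(f,(x_0)_{(s,x)})$ defines a factorization $A\to N(f)\to B$ of $f$. It is
functorial in $f$: a morphism $h:f\to f'$ induces $N(f)\to N(f')$ by
\[
\bigl(b,(y_{s,x})_{(s,x)\in\Sigma(f)}\bigr)\longmapsto
\bigl(h_1b,(y_{s,x'h})_{(s,x')\in\Sigma(f')}\bigr).
\]
Extend by $\kappa$-filtered colimits to a functorial factorization $A\to N(f)\to B$ of
all morphisms $f$ of $\K$. Then $N$ preserves $\kappa$-filtered colimits, and
$N(f)\to B$ lies in $\sR^+$ for every $f$.

Define $T:\K^\to\to\K^\to$ by $Tf=(A\to N(f))$, and let $\varepsilon_f:Tf\to f$ have the
components $\id_A$ and $N(f)\to B$. Suppose $f$ is in $\K_\kappa$ and $\varepsilon_f$
has a section. Its second component is a family $(\id_B,(y_{s,x}))$ with
$y_{s,x}f=x_0$ and $s\,y_{s,x}=x_1$. So all lifting problems in $\Sigma(f)$ are solvable
and $f\in I$.

The iterates $T^ig$ have the form $Y\to P_i$, where $(P_i)$ is a tower in $\sR^+$ with
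$P_0=X$. Apply Proposition~\ref{prop.coll} to the category $\K^\to$ and its object $g$,
and put $j=T^\lambda g$.
\end{proof}

\begin{cor}\label{cor.obj}
For every object $X$ there is a transfinite composition $P\to X$ of a tower in $\sR^+$
with the following property. For every $U\to P$ with $U$ $\kappa$-presentable, the
composite $U\to X$ factors through a $\kappa$-presentable object $Q$ such that
$\emptyset\to Q$ has the left lifting property with respect to $\sR$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop.fact} to $\emptyset\to X$. For $U\to P$ we obtain morphisms
\[
(\emptyset\to U)\to(A\to B)\to(\emptyset\to X)
\]
with $A\to B$ in $I$. Let $\emptyset\to Q$ be the pushout of $A\to B$ along
$A\to\emptyset$.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
One direction is Corollary~\ref{cor.easy}. Assume that $\K$ is transfinite and let $\sR$
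be the class of regular epimorphisms. For an object $X$ take $P\to X$ as in
Corollary~\ref{cor.obj}. It is a regular epimorphism by \eqref{eq.plus}. By
\eqref{eq.can} the coproduct of all $U\to P$ in $\K_\kappa/P$ maps onto $P$ by a regular
epimorphism. So $\coprod U\to X$ is a regular epimorphism. Each $U\to X$ factors through
a $\kappa$-presentable weakly contractible object $Q_U$. Hence $\coprod Q_U\to X$ is a
regular epimorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Proposition~\ref{prop.easy} shows that (i) implies (ii). Assume (ii) and let $I$ be as
at the beginning of this section. Then $\sR\subset I^\square$. Let $g:Y\to X$ be in
$I^\square$ and write $g=pj$ as in Proposition~\ref{prop.fact}. By \eqref{eq.plus} we
have $p\in\sR$. The following claim therefore shows that $g\in\sR$.
\end{proof}

\begin{claim}
The morphism $(j,\id_X):g\to p$ is $\kappa$-pure in $\K^\to$.
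\end{claim}

\begin{proof}[Proof of claim]
Let $h:a\to b$ be a morphism in $(\K_\kappa)^\to$, and let $x:a\to g$ and $z:b\to p$
satisfy $zh=(j,\id_X)x$. In components,
\[
z_0h_0=jx_0,\qquad z_1h_1=x_1,\qquad pz_0=z_1b .
\]
The first equation says that $(x_0,z_0)$ is a morphism $h_0\to j$. By
Proposition~\ref{prop.fact}(ii) the square $(x_0,pz_0):h_0\to g$ factors through an
element of $I$. Since $g\in I^\square$, this square has a diagonal $d$. Thus $dh_0=x_0$
and $gd=pz_0=z_1b$. So $(d,z_1)$ is a morphism $b\to g$, and $(d,z_1)h=x$.
\end{proof}

\begin{rmk}\label{rmk.bound}
The proof uses towers of an explicit length only. Let $\E$ be the topos of sheaves on a
site with at most $\mu$ morphisms, $\mu$ infinite, and take $\kappa=\mu^+$. The
$\kappa$-presentable sheaves are the sheafifications of presheaves with at most $\mu$
sections, so we can assume that $\E_\kappa$ has at most $2^\mu$ morphisms. For $S$ one
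can take the epimorphisms in $\E_\kappa$, and it suffices to cover the objects $X$ of
$\E_\kappa$. Then $\chi=2^{2^\mu}$ is admissible in Section~\ref{sec.coll}. Hence $\E$
has enough weakly contractible objects as soon as it is
$\beth_{\chi^+}$-transfinite. We do not claim that this bound is optimal, but
Example~\ref{ex.order} shows that being $\mu$-transfinite is not enough.
\end{rmk}

\section{Example: model structures and cotorsion pairs}\label{sec.model}

\subsection*{Model structures}
Smith's theorem \cite[Thm.\ 1.7]{Be} constructs a combinatorial model structure from the
weak equivalences and a set of generating cofibrations. In the following dual statement
no cofibrations have to be supplied.

\begin{thm}
Let $\sW$ and $\sF$ be classes of morphisms in a locally presentable category. They are
the weak equivalences and the fibrations of a combinatorial model structure if and only
if
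\begin{itemize}
\item[(i)] $\sW$ is closed under retracts and has the two-out-of-three property,
\item[(ii)] $\sF$ and $\sF\cap\sW$ are accessible and transfinite, and
\item[(iii)] every morphism has the form $pw$ with $w\in\sW$ and $p\in\sF$.
\end{itemize}
\end{thm}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop.easy}. Conversely,
Corollary~\ref{cor.acc} provides cofibrantly generated weak factorization systems
$(\sC',\sF)$ and $(\sC,\sF\cap\sW)$, with $\sC'\subset\sC$. We have to show that
$\sC'=\sC\cap\sW$. A morphism in $\sC'$, written as $pw$ by (iii), is a retract of $w$
and so lies in $\sW$. If $f\in\sC\cap\sW$, write $f=pc$ with $c\in\sC'$ and $p\in\sF$.
Then $p\in\sW$ by (i). So $f$ is a retract of $c$ and lies in $\sC'$.
\end{proof}

\subsection*{Cotorsion pairs}
Let $\Lambda$ be a ring. For a class $\sS$ of $\Lambda$-modules let $\sS^\perp$ be the
class of modules $B$ with $\Ext^1_\Lambda(C,B)=0$ for all $C\in\sS$. Call a class $\sB$
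\emph{closed under cofiltrations} if $F_\lambda\in\sB$ for every tower of surjections
with $F_0=0$ and with all $\ker(F_{i+1}\to F_i)$ in $\sB$. The dual of Eklof's lemma, due
to Lukas, says that $\sS^\perp$ is closed under cofiltrations \cite[Lemma 6.37]{GT}. We
obtain a converse.

\begin{thm}\label{thm.cot}
A class $\sB$ of $\Lambda$-modules has the form $\sS^\perp$ for a set $\sS$ if and only
if it contains the injective modules, is closed under cofiltrations, and is closed under
$\kappa$-filtered colimits and $\kappa$-pure submodules for some uncountable $\kappa$.
For any such $\kappa$ one can choose $\sS$ to consist of $\kappa$-presentable modules.
\end{thm}

\begin{proof}
Write each $C\in\sS$ as the cokernel of an inclusion $u_C$ into a projective module.
Then $B\in\sS^\perp$ if and only if $B\to0$ has the right lifting property with respect
to all $u_C$. This gives the condition on colimits and pure submodules for large
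$\kappa$, so the conditions are necessary.

Conversely let $\sR$ be the class of surjections with kernel in $\sB$. It is stable under
pullback and under $\kappa$-filtered colimits. For a tower $(F_i)$ in $\sR$ the morphism
$F_\lambda\to F_0$ is surjective, and the modules $\ker(F_i\to F_0)$ form a cofiltration
with the same successive kernels. So $\sR$ is transfinite. Let $g\to r$ be $\kappa$-pure
with $r\in\sR$. Then $g$ is surjective by Proposition~\ref{prop.easy} applied to
$0\to\Lambda$. Testing purity on arrows of the form $A\to0$ shows that
$\ker g\to\ker r$ is $\kappa$-pure. So $g\in\sR$.

By Theorem~\ref{thm2} we have $\sR=I^\square$ for a set $I$ of morphisms between
$\kappa$-presentable modules. They are injective maps, since $E\to0$ lies in $\sR$ for
every injective module $E$. Let $\sS$ be the set of their cokernels. For $C\in\sS$ the
morphism $0\to C$ is a pushout of an element of $I$, so every extension of $C$ by a
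module in $\sB$ splits. Thus $\sB\subset\sS^\perp$. If $B\in\sS^\perp$, then $B\to0$
lies in $I^\square=\sR$, so $B\in\sB$.
\end{proof}

In particular a definable class which contains the injective modules and is closed under
cofiltrations is $\sS^\perp$ for a set $\sS$ of countably presented modules. For
definable classes which are already known to be the right half of a cotorsion pair, this
countability is a result of \v{S}aroch \cite{Sa}.

\section{Example: $\infty$-categories and homotopy dimension}\label{sec.infty}

\noindent
In this section we use the terminology of \cite{Lu}. Towers, transfinite classes and
accessible classes in a presentable $\infty$-category $\sC$ are defined as before, and
Lemma~\ref{lem.prod} remains valid. A morphism $Y\to X$ has the right lifting property
with respect to $A\to B$ if
\begin{equation}\label{eq.lift}
\Map(B,Y)\to\Map(A,Y)\times_{\Map(A,X)}\Map(B,X)
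\end{equation}
is surjective on $\pi_0$. The maps of spaces which are surjective on $\pi_0$ form an
accessible transfinite class, as one sees by representing them by Kan fibrations.

By \cite[Prop.\ A.3.7.6]{Lu} together with \cite{Ni} or \cite[Sec.\ 4]{Bo}, the
$\infty$-category $\sC$ is the localization $\gamma:\M\to\sC$ of a combinatorial model
category $\M$ in which every object is fibrant. We use the following standard facts.
\begin{itemize}
\item[(M1)] $\M$ is right proper, so $\M/B$ presents $\sC_{/\gamma B}$ for every $B$. The
functor $\gamma$ preserves pullbacks of fibrations, products over $B$ of fibrations, and
towers of fibrations.
\item[(M2)] There are arbitrarily large $\kappa$ such that $\M$ is locally
$\kappa$-presentable, fibrations are closed under $\kappa$-filtered colimits, $\gamma$
preserves $\kappa$-filtered colimits, and some cofibrant replacement functor preserves
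$\kappa$-filtered colimits and $\kappa$-presentable objects \cite[Prop.\ 2.3]{Du}.
\item[(M3)] Let $u$ be a cofibration between cofibrant objects and $g$ a fibration. Then
$g$ has the right lifting property with respect to $u$ if and only if $\gamma g$ has it
with respect to $\gamma u$. Indeed, computed with cosimplicial frames
\cite[Ch.\ 5]{Ho}, the map \eqref{eq.lift} is a Kan fibration, which on vertices is the
corresponding map of sets of morphisms in $\M$.
\end{itemize}

\subsection*{Right classes}

\begin{thm}\label{thm.infty}
A class $\sR$ of morphisms in a presentable $\infty$-category $\sC$ has the form
$J^\square$ for a set $J$ if and only if it is accessible and transfinite.
\end{thm}

\begin{proof}
The conditions are necessary because \eqref{eq.lift} is an accessible, limit preserving
functor of $Y\to X$. Conversely let $\sR'$ be the class of fibrations $g$ in $\M$ with
$\gamma g\in\sR$. It is transfinite by (M1), and it is accessible by (M2) and
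\cite[Prop.\ 5.4.6.6]{Lu}. Take a sufficiently large $\kappa$ as in (M2). By
Theorem~\ref{thm2} we have $\sR'=I^\square$, where $I$ is the set of all morphisms of
$\M_\kappa$ with the left lifting property with respect to $\sR'$. These are
cofibrations, as $\sR'$ contains the trivial fibrations. Let $J\subset I$ be the subset
of morphisms with cofibrant source.

Let $g:Y\to X$ be a fibration with $Y$ cofibrant. By (M2) the object $Y$ is a retract of
a $\kappa$-filtered colimit of cofibrant $\kappa$-presentable objects. So in a lifting
problem from $A\to B$ in $I$ to $g$, the morphism $A\to Y$ factors through such an
object $A'$. The pushout of $A\to B$ along $A\to A'$ is isomorphic to an element of $J$.
Hence $g\in I^\square$ if and only if $g\in J^\square$. Every morphism of $\sC$ is
equivalent to $\gamma g$ for some such $g$, so (M3) gives $\sR=(\gamma J)^\square$.
\end{proof}

\subsection*{Homotopy dimension}
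Let $\sX$ be an $\infty$-topos and $n\ge0$. An object $Q$ has homotopy dimension $\le n$
if every $n$-connective morphism to $Q$ has a section, see \cite[Sec.\ 7.2.1]{Lu}. We say
that $\sX$ has \emph{enough} such objects if there is a set of them such that every
object receives an effective epimorphism from a coproduct of members of this set.

\begin{defn}
The $\infty$-topos $\sX$ is \emph{transfinite in dimension $n$} if the transfinite
composition of every tower of $n$-connective morphisms is an effective epimorphism.
\end{defn}

\begin{lem}\label{lem.conn}
Assume that $\sX$ is transfinite in dimension $n$ and let $k\ge0$. Then any product in
$\sX_{/B}$ of $(n+k)$-connective morphisms $Y_a\to B$ is $k$-connective.
\end{lem}

\begin{proof}
The product $Y\to B$ is an effective epimorphism by Lemma~\ref{lem.prod}. This settles
the case $k=0$. For $k>0$ the diagonal $Y\to Y\times_BY$ is the product over
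$Y\times_BY$ of pullbacks of the diagonals of the $Y_a\to B$. These are
$(n+k-1)$-connective, so by induction their product is $(k-1)$-connective. Now use
\cite[Prop.\ 6.5.1.18]{Lu}.
\end{proof}

\begin{thm}\label{thm.dim}\mbox{}
\begin{itemize}
\item[(i)] If $\sX$ has enough objects of homotopy dimension $\le n$, it is transfinite
in dimension $n$.
\item[(ii)] If $\sX$ is transfinite in dimension $n$, it has enough objects of homotopy
dimension $\le2n$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $(F_i)$ be a tower of $n$-connective morphisms and let $Q$ have homotopy
dimension $\le n$. Then $\Map(Q,F_i)$ is a tower of $\pi_0$-surjections, so every
$Q\to F_0$ lifts to $F_\lambda$. As such $Q$ cover $F_0$, the morphism
$F_\lambda\to F_0$ is an effective epimorphism.

(ii) Take $\gamma:\M\to\sX$ and an uncountable $\kappa$ as in (M2). Let $\sR$ be the
class of fibrations $g$ for which $\gamma g$ is $2n$-connective. The $n$-connective
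morphisms form the left class of a factorization system, so they are closed under
colimits of arrows. Together with (M1), (M2) and Lemma~\ref{lem.conn} this shows that
$\sR^+$ consists of fibrations with $n$-connective image in $\sX$.

For $X$ in $\M$ take $P\to X$ as in Corollary~\ref{cor.obj}. By (M1) and the hypothesis,
$\gamma P\to\gamma X$ is an effective epimorphism. Since $\gamma$ preserves the colimit
\eqref{eq.can} for $P$, the objects $\gamma U$ with $U\to P$ in $\M_\kappa/P$ cover
$\gamma P$. Hence the corresponding objects $\gamma Q$ cover $\gamma X$. They belong to
a set independent of $X$, as the $Q$ are $\kappa$-presentable. By (M1) a
$2n$-connective morphism to $\gamma Q$ is represented by a fibration onto $Q$. This
fibration lies in $\sR$ and therefore splits.
\end{proof}

Recall that $\sX$ is locally of homotopy dimension $\le d$ if it is generated under
colimits by objects of homotopy dimension $\le d$ \cite[Def.\ 7.2.1.8]{Lu}.

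\begin{cor}
An $\infty$-topos is locally of homotopy dimension $\le d$ for some $d$ if and only if
it is hypercomplete and transfinite in some dimension. It is locally of homotopy
dimension $\le0$ if and only if it is hypercomplete and transfinite in dimension $0$.
\end{cor}

\begin{proof}
If $\sX$ is locally of homotopy dimension $\le d$, it is hypercomplete by
\cite[Cor.\ 7.2.1.12]{Lu}. Every object is covered by generators, so the proof of
Theorem~\ref{thm.dim}(i) applies. Conversely consider the set of objects $Q$ provided by
Theorem~\ref{thm.dim}(ii). If all $\Map(Q,f)$ are equivalences, then $f$ and all its
iterated diagonals are effective epimorphisms. So $f$ is $\infty$-connective, and it is
an equivalence if $\sX$ is hypercomplete. A set of objects which detects equivalences
generates a presentable $\infty$-category under colimits.
\end{proof}

\begin{question}
Can $2n$ be replaced by $n$ in Theorem~\ref{thm.dim}(ii)? Our proof does not give this
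for $n>0$.
\end{question}

\section{Example: the role of the cardinals}\label{sec.card}

\noindent
The first example shows that in Theorem~\ref{thm1} no bound on the length of the towers
works for all topoi. It is a variant of the examples from idempotent ideals in
\cite{Ro}.

\begin{ex}\label{ex.order}
Let $\alpha$ be an infinite cardinal. Start with the ordered set $\mathbb Z$ and, in
countably many rounds, insert between any two elements a strictly decreasing family
indexed by $\alpha+1$. The result is a dense linear order $L$ of cardinality $\alpha$
without a least element, in which every interval contains such a family. Say that a
sieve on $x\in L$ covers if it contains all $y<x$. By density this is a subcanonical
topology. Let $\E$ be its topos. A morphism of sheaves is an epimorphism if and only if
every section over any $x$ lifts over every $y<x$. In particular all products of
epimorphisms are epimorphisms.

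The topos $\E$ is $\alpha$-transfinite. Consider a tower of epimorphisms of length
$\lambda\le\alpha$, a section of $F_0$ over $x$, and $y<x$. Choose a strictly decreasing
family $(x_i)_{i\le\lambda}$ between $y$ and $x$. By induction we find compatible lifts
in $F_i(x_i)$, and so a lift in $F_\lambda(y)$.

However, $\emptyset$ is the only weakly contractible object of $\E$. The sheaf condition
$F(x)=\lim_{y<x}F(y)$ is a connected limit, so coproducts of sheaves are computed as
presheaves. A weakly contractible object is a retract of a coproduct of representable
sheaves $\y(x)$. As $L$ is a poset, it is itself such a coproduct. But $\y(x)$ is not
weakly contractible, since the epimorphism $\coprod_{y<x}\y(y)\to\y(x)$ does not split.
\end{ex}

The second example shows that Theorem~\ref{thm2} is false for $\kappa=\aleph_0$.

\begin{ex}
Let $\Lambda$ be the ring of continuous real functions on $[0,1]$ and let $\mathfrak a$
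be the ideal of functions which vanish near $0$. It is well known that $\mathfrak a$ is
projective and $\mathfrak a^2=\mathfrak a$. The class
$\sR=\{0\to\mathfrak a\}^\square$ of morphisms of $\Lambda$-modules is transfinite. It
consists of the $g$ with $\mathfrak a\cdot\coker g=0$. So it is closed under filtered
colimits. It is also closed under pure subobjects, since a pure morphism of arrows is
injective on cokernels.

Suppose that a morphism $u$ between finitely presented modules has the left lifting
property with respect to $\sR$. As $\sR$ contains all surjections, $u$ is a split
injection whose cokernel $C$ is finitely generated projective. Lifting against
$0\to C/\mathfrak aC$ gives $C=\mathfrak aC$. So $C$ has rank zero at the point $0$, and
$C=0$ because $[0,1]$ is connected. Thus $u$ is an isomorphism. Since $0\to\Lambda$ is
not in $\sR$, the class $\sR$ is not defined by morphisms between finitely presented
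modules.
\end{ex}

\end{document}
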